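\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ev}{ev}

\title{Finite Lie rings are $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the order of a finite Lie ring is bounded in terms of the order
of its largest abelian subring. Hence the zero-divisor graphs of finite Lie
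rings are $\chi$-bounded. The proof uses no classification of simple Lie
algebras, and it covers the characteristics $2$ and $3$, where none is known.
For Lie rings of order coprime to $6$ we use the classification to find the
optimal binding function, $k^{\Theta(\log k)}$. This is the Lie analogue of
Pyber's theorem on abelian subgroups of finite groups. In contrast, every
finite graph without isolated vertices is a retract of the zero-divisor graph
of a finite commutative unital nonassociative ring. This answers a question of
Asensio, Garc\'ia-Marco and Knauer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{nonassociative ring} $R$ is an abelian group with a biadditive
multiplication, which need not be associative. Its \emph{zero-divisor graph}
$\Gamma(R)$ has a vertex for each $x\ne0$ that annihilates some $y\ne0$ on at
least one side. Two distinct vertices are joined if one of their two products
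vanishes. A class of graphs is \emph{$\chi$-bounded} if on this class the
chromatic number $\chi$ is at most some function of the clique number
$\omega$, called a \emph{binding function}. Logarithms are to base $2$ unless
another base is shown.

Beck \cite{Beck88} conjectured that $\chi(\Gamma(R))=\omega(\Gamma(R))$ for
commutative associative unital rings, and Anderson and Naseer \cite{AN93}
found a counterexample. Recently, Asensio, Garc\'ia-Marco and Knauer
\cite{AGK26} proved that the zero-divisor graphs of associative rings are
nevertheless $\chi$-bounded. They also showed that this fails for finite
nonassociative rings. Their construction gives rings with $x^2=0$ for all $x$,
so the only axiom of a Lie ring that it misses is the Jacobi identity. We
prove that this identity restores $\chi$-boundedness, and that it even bounds
the order of the ring.

For a Lie ring $L$, the graph $\Gamma(L)$ is the commuting graph on
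$L\setminus\{0\}$. Every clique generates an abelian subring, so
$\omega(\Gamma(L))+1$ is the largest order of an abelian subring of $L$.

\begin{restatable}{thm}{liebounded}\label{thm:lie}
There is an absolute constant $c$ such that, for all $k\ge1$, every finite Lie
ring $L$ with $\omega(\Gamma(L))\le k$ satisfies
\[
 \chi(\Gamma(L))<|L|\le 2^{2^{c\log^9(k+1)}}.
\]
\end{restatable}

In particular, an infinite locally finite Lie ring has arbitrarily large
abelian subrings. Some finiteness assumption is needed for $\chi$-boundedness,
see Section~\ref{subsec:infinite}.

The corresponding problem for groups is classical. Erd\H{o}s and Straus
\cite{ES76} showed that a group of order $N$ has an abelian subgroup of order
$\Omega(\log N)$. Pyber \cite{Pyber97} used the classification of finite
simple groups to improve this to $2^{\Omega(\sqrt{\log N})}$, which is optimal
by a construction of Ol'shanskii \cite{Ol78}. Bounds of the same shape are
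known for the dimensions of nilpotent Lie algebras and of complex Lie
algebras, see \cite{Mil08}. For groups, the mere existence of a bound follows
at once from Sylow's theorem, and for complex Lie algebras one has Borel
subalgebras. Neither tool is available for a general Lie algebra over $\F_p$,
and for $p\in\{2,3\}$ the simple Lie algebras have not been classified. We
know of no earlier bound in this generality. The following theorem takes the
place of these tools.

\begin{restatable}{thm}{largesolvable}\label{thm:solvable}
Let $p$ be any prime and let $L\ne0$ be a finite-dimensional Lie algebra over
$\F_p$. If every solvable subalgebra of $L$ has dimension at most $s$, then
$\dim L\le(ps)^{O(s^2)}$, with an absolute implied constant.
\end{restatable}

Both theorems are proved in Section~\ref{sec:uniform}. We start from Varea's
theorem that Lie algebras over finite fields contain ad-nilpotent elements
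\cite{Varea88}. By passing repeatedly to kernels of nilpotent derivations, we
show that a Lie algebra without large solvable subalgebras has very few outer
derivations. It then takes only few polynomial equations to make the
derivations $(\ad x)^{p^i}$ inner. The Chevalley--Warning theorem solves these
equations, and a suitable solution $x$ has a large centralizer. Finding such
an element is the analogue of the Brauer--Fowler theorem \cite{BF55} in our
setting, and it allows an induction on $s$.

Away from the primes $2$ and $3$ we determine the binding function up to the
constant in the exponent. The proof, given in Section~\ref{sec:optimal},
relies on the Block--Wilson--Strade--Premet classification \cite{PS08}.

\begin{restatable}{thm}{lieoptimal}\label{thm:optimal}
Let $L$ be a finite Lie ring of order coprime to $6$ with
$\omega(\Gamma(L))\le k$. Then
\[
 \chi(\Gamma(L))<|L|\le(k+1)^{70\log(k+1)}.
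\]
\end{restatable}

Equivalently, a Lie ring of order $N$ coprime to $6$ has an abelian subring of
order at least $2^{\sqrt{(\log N)/70}}$. The construction of
\cite{Ol78,AGK26} gives a matching lower bound $k^{\Omega(\log k)}$ on the
chromatic number in each fixed characteristic, see
Proposition~\ref{prop:lower}. For the two smallest primes we have not been
able to close the gap between this lower bound and Theorem~\ref{thm:lie}.

\begin{ques}
Does every finite Lie ring $L$ with $\omega(\Gamma(L))\le k$, where $k\ge2$,
have order $k^{O(\log k)}$?
\end{ques}

Our last result shows that, without associativity or the Jacobi identity,
finiteness puts no restriction on the pair $(\omega,\chi)$. It is proved in
\cite{AGK26} that finite nonassociative rings with $\omega\le16$ can have
arbitrarily large $\chi$. It is also proved there that every finite graph
without isolated vertices is a retract of the zero-divisor graph of an
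infinite commutative unital nonassociative ring, and the authors ask whether a
finite ring suffices. Here a subgraph $G$ of $H$ is a \emph{retract} of $H$ if
some homomorphism $H\to G$ fixes $G$ pointwise. We answer their question
affirmatively in Section~\ref{subsec:retract}.

\begin{restatable}{thm}{finiteretract}\label{thm:retract}
Let $G$ be a finite graph without isolated vertices. Then $G$ is a retract of
$\Gamma(R)$ for some finite commutative unital nonassociative ring $R$. In
particular, among such rings $\Gamma(R)$ can be triangle-free and have
arbitrarily large chromatic number.
\end{restatable}

\section{A uniform bound for Lie rings}\label{sec:uniform}

In this section all Lie algebras are finite-dimensional over $\F_p$. We write
$C_L(x)$ for the centralizer of $x$ in $L$, and $\Out(L)=\Der(L)/\ad L$ for
the algebra of outer derivations. Put
\[
 s(L)=\max\{\dim S: S\text{ is a solvable subalgebra of }L\}
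 \qquad\text{and}\qquad
 h(L)=\dim\Out(L).
\]
A \emph{section} of $L$ is a quotient of a subalgebra. The \emph{chief
factors} of $L$ are the factors of a maximal chain of ideals, that is, the
composition factors of the adjoint module. Each of them is both an $L$-module
and a section. We begin with a variant of the usual Frattini argument.

\begin{lem}\label{lem:sections}
Let $L$ be a Lie algebra with $s(L)\le s$.
\begin{enumerate}
\item[(a)] If $I\ne0$ is an ideal, then $s(L/I)\le s-1$. Consequently every
section $M$ of $L$ has $s(M)\le s$, and $L$ has at most $s$ chief factors.
\item[(b)] Let $X,X'$ be $L$-modules of composition lengths $t,t'$, all of
whose composition factors are isomorphic to chief factors of $L$. Then
$\dim\Hom_L(X,X')\le stt'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose a minimal subalgebra $U$ with $U+I=L$ and $U\cap I\ne0$. Let
$0\ne x\in U\cap I$, and let $U=U_0\oplus U_1$ be the Fitting decomposition,
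with $\ad x$ nilpotent on $U_0$ and invertible on $U_1$. Then $U_0$ is a
subalgebra containing $x$, and $U_1\subseteq I$. By minimality $U_0=U$. Hence
$U\cap I$ is nilpotent by Engel's theorem. The preimage in $U$ of a solvable
subalgebra of $L/I\cong U/(U\cap I)$ is therefore solvable, and it has
strictly larger dimension.

For (b), it suffices to show that $E=\End_L(Y)$ has dimension at most $s$ for
every chief factor $Y$. Fix $0\ne u\in Y$. By Schur's lemma $\dim Eu=\dim E$.
For $\varphi,\psi\in E$ we have
$[\varphi u,\psi u]=\psi[\varphi u,u]=-\psi\varphi[u,u]=0$. Thus $Eu$ is an
abelian subalgebra of $Y$, and (a) applies.
\end{proof}

Varea \cite{Varea88} proved that every nonzero finite-dimensional Lie algebra
over a finite field, of any characteristic, contains an element $x\ne0$ with
$\ad x$ nilpotent. We use this through the next lemma. Recall that in
characteristic $p$ the $p$th power of a derivation is a derivation.

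\begin{lem}\label{lem:kernel}
Every nonabelian Lie algebra $M$ has a derivation $D$ with
$[D,\Der(M)]\subseteq\ad M$ such that the subalgebra $N=\ker D$ has the
following properties.
\begin{enumerate}
\item[(a)] As an $N$-module, $M$ has a filtration with at most $p$ factors,
each isomorphic to an ideal of $N$. In particular, $\dim N\ge(\dim M)/p$.
\item[(b)] We have $N\ne M$, and $N$ has a nonzero ideal of dimension at most
$(\dim M)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Varea's theorem, applied to $M$ modulo its center, gives $x\in M$ with $\ad x$
nonzero and nilpotent. Choose $i\ge0$ such that $D=(\ad x)^{p^i}$ satisfies
$D\ne0$ and $D^p=0$. For $g\in\Der(M)$, the commutator $[D,g]$ is obtained by
bracketing $g$ with $\ad x$ a total of $p^i$ times. So it lies in the ideal
$\ad M$ of $\Der(M)$.

The map $D$ is an $N$-module endomorphism of $M$. For $0\le j<p$, its power
$D^j$ embeds $\ker D^{j+1}/\ker D^j$ into $N$, which proves (a). For $j=1$ the
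image is a nonzero ideal $I$, and $\dim M\ge\dim N+\dim I\ge2\dim I$. This
proves (b).
\end{proof}

We now show that, for fixed $s$, the number $h(M)$ grows only
polylogarithmically with $\dim M$.

\begin{lem}\label{lem:outer}
Let $s,\ell\ge1$ be integers, and let $M$ be a Lie algebra with $s(M)\le s$
and $\dim M<2^\ell$. Then
\[
 h(M)\le4p^2s^4\,s!\,\ell^s.
\]
\end{lem}

\begin{proof}
We use induction on $s+\ell$. If $M$ is abelian, then $h(M)\le s^2$. Otherwise
$\ell\ge2$, and we take $D$ and $N$ from Lemma~\ref{lem:kernel}. As an
$N$-module, $M$ has at most $ps$ composition factors, all isomorphic to chief
factors of $N$.

First we compare $h(M)$ with $h(N)$. Let $y\in N$ act on $\Der(M)$ by
$g\mapsto[\ad y,g]$. The induced action on $\Out(M)$ is trivial. Since $D$
commutes with every such $\ad y$, the map $g\mapsto[D,g]$ induces a
homomorphism of $N$-modules
\[
 \Out(M)\longrightarrow\ad M/[D,\ad M].
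\]
Its image is a trivial submodule of a quotient of $M$, and so has dimension at
most $ps$. Every class in its kernel has a representative in
$\mathcal C=\{g\in\Der(M):[D,g]=0\}$. Hence the kernel is a quotient of
$\mathcal C/\ad_MN$. The elements of $\mathcal C$ preserve $N$, so restriction
gives a map $\mathcal C/\ad_MN\to\Out(N)$. A class in the kernel of this map
is represented by a derivation vanishing on $N$, and such a derivation lies in
$\End_N(M)$. By Lemma~\ref{lem:sections}(b) we obtain
\begin{equation}\label{eq:descent}
 h(M)\le ps+p^2s^3+h(N).
\end{equation}

Next, $h(N)=\dim H^1(N,N)\le\sum_Y\dim H^1(N,Y)$, where $Y$ runs over the
factors of a maximal chain of ideals of $N$. Fix $Y$, and let $K$ be the
kernel of the action of $N$ on $Y$. A cocycle is a linear map $f:N\to Y$ with
$f([u,v])=u\cdot f(v)-v\cdot f(u)$. Its restriction to $K$ lies in
$\Hom_N(K,Y)$, which has dimension at most $s^2$. Thus
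\[
 \dim H^1(N,Y)\le s^2+\dim H^1(N/K,Y).
\]
If $Y$ is abelian, then $\dim Y\le s$ and $\dim N/K\le s^2$, so the last term
is at most $s^3$. If $Y$ is nonabelian, then its center is zero and $Y$ embeds
as an ideal in $N/K$. A cocycle $f:N/K\to Y$ restricts to a derivation of $Y$.
If that derivation is inner, we may subtract a coboundary to get $f(Y)=0$.
Then $[y,f(v)]=f([y,v])=0$ for all $y\in Y$ and $v\in N/K$, and so $f=0$.
In this case the last term is therefore at most $h(Y)$. Together with
\eqref{eq:descent}, this gives
\begin{equation}\label{eq:recursion}
 h(M)\le4p^2s^4+\sum_{Y\text{ nonabelian}}h(Y).
\end{equation}

By Lemma~\ref{lem:kernel}(b), we may let the chain begin with a minimal ideal
$Y_0$ of dimension less than $2^{\ell-1}$. There are at most $s-1$ other
factors $Y$. They are sections of $N/Y_0$, so they satisfy $s(Y)\le s-1$. By
\eqref{eq:recursion} and induction,
\[
 \frac{h(M)}{4p^2s^4}
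 \le1+s!\,(\ell-1)^s+(s-1)(s-1)!\,\ell^{s-1}
 \le s!\bigl((\ell-1)^s+\ell^{s-1}\bigr)
 \le s!\,\ell^s.\qedhere
\]
\end{proof}

The next lemma turns a shortage of outer derivations into a large centralizer.
We use the Chevalley--Warning theorem in the following form: homogeneous
polynomials of positive degrees over a finite field have a common nontrivial
zero if the number of variables exceeds the sum of the degrees.

\begin{lem}\label{lem:centralizer}
Let $L\ne0$ be a Lie algebra with $s(L)\le s$ and $h(L)\le h$. Then there is
an element $x\ne0$ of $L$ with
\[
 \dim C_L(x)\ge\frac{\dim L}{4p^{s+1}(h+1)}.
\]
\end{lem}

\begin{proof}
Put $n=\dim L$ and $b=4p^s(h+1)$. We may assume that $n>pb$ and that $L$ has
zero center. Identify $L$ with $\ad L$, a subspace of codimension at most $h$
in $\Der(L)$.

Starting from $M_0=L$, let $M_{i+1}$ be the subalgebra that
Lemma~\ref{lem:kernel} gives for $M_i$, as long as $\dim M_i>pb$. Such an
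$M_i$ is nonabelian because $pb>s$. The process ends with a subalgebra $M$
satisfying
\[
 b<\dim M\le pb.
\]
By Lemma~\ref{lem:kernel}(a) and induction on $i$, each composition factor of
$L$ as an $M_i$-module is isomorphic to a chief factor of $M_i$. The
dimensions of the chief factors of $M$ add up to $\dim M$. Hence some chief
factor $Y=J/J'$ of $M$ occurs at least $n/(pb)$ times in the $M$-module $L$.

There is a subspace $W\le M$ with $\dim W\ge(\dim M)/2$, each of whose
elements has a nonzero kernel on $Y$. Indeed, if $\dim J\ge(\dim M)/2$, take
$W=J$: an element $x\in J\setminus J'$ kills $x+J'$, and an element of $J'$
kills all of $Y$. Otherwise take the annihilator in $M$ of a fixed nonzero
vector of $Y$, which has codimension at most $\dim Y$.

For $x\in W$, the power $x^{p^i}$ is a derivation of $L$. The condition
$x^{p^i}\in L$ is given by at most $h$ homogeneous equations of degree $p^i$
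in the coordinates of $x$. Since
\[
 h(p+p^2+\dots+p^s)\le2hp^s<b/2<\dim W,
\]
there is $0\ne x\in W$ such that $x,x^p,\dots,x^{p^s}$ all lie in $L$. These
$s+1$ elements commute, so they are linearly dependent. Consider the first one
that is a linear combination of its predecessors, and let $X\le L$ be the span
of these predecessors. Then $x\in X$, and $y\mapsto y^p$ is an $\F_p$-linear
map from $X$ to itself.

If this map has some $y\ne0$ in its kernel, then $(\ad y)^p=0$. Hence
$\dim C_L(y)\ge n/p$ and we are done. Otherwise the map permutes the finite
set $X$, so $x^{p^r}=x$ for some $r\ge1$ and $x$ acts semisimply on $L$. Then
$\dim C_L(x)$ is the sum of the dimensions of the kernels of $x$ on the
composition factors of the $M$-module $L$. Each copy of $Y$ contributes at
least $1$, and so $\dim C_L(x)\ge n/(pb)$.
\end{proof}

\largesolvable*
\begin{proof}
Choose $\ell$ with $2^{\ell-1}\le\dim L<2^\ell$, and put
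$Q=20p^{s+3}s^4\,s!\,\ell^s$. By Lemmas~\ref{lem:outer}
and~\ref{lem:centralizer}, every section $M\ne0$ of $L$ has an element
$x\ne0$ with $\dim C_M(x)\ge(\dim M)/Q$. The line $\F_px$ is an ideal of
$C_M(x)$. By Lemma~\ref{lem:sections}(a), the section $M'=C_M(x)/\F_px$
satisfies
\[
 s(M')\le s(M)-1\qquad\text{and}\qquad\dim M\le Q(\dim M'+1).
\]
Starting from $L$, we reach the zero algebra in at most $s$ such steps. Thus
\[
 2^{\ell-1}\le\dim L\le Q+Q^2+\dots+Q^s\le2Q^s.
\]
It follows that $\ell=O(s^2\log(ps\ell))$, and hence $\ell=O(s^2\log(ps))$.
\end{proof}

It remains to pass from solvable subrings to abelian ones. Part (a) below is
the classical argument for $p$-groups. The sharper bound (c) is needed only in
Section~\ref{sec:optimal}. Its proof uses the algebra of adjoints of a
commutator map, a tool known from the study of $p$-groups \cite{Wilson09}.

\begin{lem}\label{lem:solvable-order}
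Let $L$ be a solvable Lie ring of $p$-power order whose abelian subrings have
order at most $p^a$, where $a\ge1$.
\begin{enumerate}
\item[(a)] If $L$ is nilpotent, then $\log_p|L|\le2a^2$.
\item[(b)] In general, $\log_p|L|\le7a^4$.
\item[(c)] If $p$ is odd, then $\log_p|L|\le23a^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a maximal abelian ideal and let $C$ be its centralizer. Then
$L/C$ embeds into the endomorphism ring of the additive group of $A$, so
$|L:C|\le p^{a^2}$. If $L$ is nilpotent, then $C=A$, since otherwise an
element of $C\setminus A$ that is central modulo $A$ would enlarge $A$. This
proves (a).

In general, let $N$ be maximal among the nilpotent ideals of $L$ with
$A\subseteq N\subseteq C$. Every abelian ideal of $L$ inside $C$ lies in $A$.
In particular, $A$ is the center of $N$. If $N$ had class $r\ge3$, the
$(r-1)$st term of its lower central series would be an abelian ideal of $L$
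that is not central in $N$. Hence $[N,N]\subseteq A$, and the bracket induces
a nondegenerate alternating map
\[
 \beta:V\times V\to A,\qquad V=N/A.
\]
If $V$ had exponent $p^e$ with $e\ge2$, then $p^{e-1}N+A$ would be an abelian
ideal larger than $A$. So $V$ is an $\F_p$-vector space, and $\dim V\le2a^2$
by (a).

The kernel of the action of $C$ on $V$ is an ideal of $L$ containing $N$, and
we claim that it equals $N$. Otherwise, by solvability, it contains an ideal
$I\supsetneq N$ of $L$ with $[I,I]\subseteq N$. Then $[I,[I,I]]\subseteq A$,
so $I$ is nilpotent, contradicting the choice of $N$. Thus $C/N$ embeds into
$\End(V)$, and $\log_p|L|\le a^2+2a^2+4a^4$. This proves (b).

Now let $p$ be odd. Let $\mathcal A$ consist of those $\alpha\in\End(V)$ for
which there is $\alpha^*\in\End(V)$ with
$\beta(\alpha u,v)=\beta(u,\alpha^*v)$ for all $u,v\in V$. Then $\mathcal A$
is a unital algebra with involution $*$. By the Jacobi identity it contains
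the image of $C$, on which $\alpha^*=-\alpha$. By Taft's theorem
\cite{Taft57}, the Jacobson radical $\mathcal J$ of a finite-dimensional
algebra with involution over a finite field of odd characteristic has a
$*$-invariant semisimple complement. Write
$\mathcal A=\mathcal S\oplus\mathcal J$ accordingly. The elements of $C$ whose
images lie in $\mathcal J$ form a subring $C'$ with $|C:C'|\le|\mathcal S|$.
This subring is nilpotent, because it acts nilpotently on $C'/N$, on $V$ and
on $A$. Hence
\[
 \log_p|L|\le a^2+2a^2+\dim\mathcal S.
\]

Write $\mathcal S=\bigoplus_iM_{m_i}(E_i)$ with finite fields $E_i$, and let
$V=\bigoplus_iV_i$ be the corresponding decomposition. The components with
$m_i\le2$ have total dimension at most $2\dim V\le4a^2$. In each of the other
components we choose an idempotent $e_i$. If $*$ exchanges two components,
take the identity of one whose $V_i$ is largest, and zero in the other. If $*$
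preserves a component, then it is the adjoint involution of a nondegenerate
symmetric, alternating or Hermitian form on $E_i^{m_i}$. This form has a
totally isotropic subspace of dimension at least
$\lfloor(m_i-1)/2\rfloor\ge m_i/4$, and we let $e_i$ be a projection onto it.

The sum $e$ of these idempotents satisfies $e^*e=0$, so $\beta(eV,eV)=0$. The
preimage of $eV$ in $N$ is thus an abelian subring, and
\[
 \sum_{m_i\ge3}\dim V_i\le4\dim eV\le4a.
\]
The components with $m_i\ge3$ therefore have total dimension at most $16a^2$.
So $\dim\mathcal S\le20a^2$, which proves (c).
\end{proof}

\liebounded*
\begin{proof}
The ring $L$ is the direct sum of its nonzero primary components $L_p$. Let
$p^{a_p}$ be the largest order of an abelian subring of $L_p$. Then
\begin{equation}\label{eq:primary}
 \prod_pp^{a_p}\le k+1.
\end{equation}
The set $\{x\in L:px=0\}$ is a Lie algebra over $\F_p$, say of dimension
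$n_p$. By Lemma~\ref{lem:solvable-order}(b), its solvable subalgebras have
dimension at most $7a_p^4$. Theorem~\ref{thm:solvable} and
\eqref{eq:primary} give
\[
 \log n_p=O\bigl(a_p^8\log(pa_p)\bigr)=O\bigl(\log^9(k+1)\bigr).
\]
The additive group of $L_p$ is a direct sum of $n_p$ cyclic groups. Each of
them is an abelian subring and so has order at most $p^{a_p}$. Hence
$|L|\le(k+1)^{\max_pn_p}$, as required. Finally, $\Gamma(L)$ has $|L|-1$
vertices.
\end{proof}

\section{The optimal bound for orders coprime to six}\label{sec:optimal}

In this section $p\ge5$, and $\F$ is the algebraic closure of $\F_p$. We
replace Theorem~\ref{thm:solvable} by a linear bound. A \emph{Frobenius map}
of a finite-dimensional Lie algebra over $\F$ is the semilinear automorphism
that belongs to a form of this algebra over a finite subfield.

By the classification \cite{PS08}, every finite-dimensional simple Lie algebra
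$S$ over $\F$ is classical, of filtered Cartan type, or a Melikian algebra.
Here the classical algebras include the exceptional Dynkin types. We need
three known facts about these algebras.
\begin{enumerate}
\item[(S1)] The algebra $\Out(S)$ is solvable, see \cite[Section~2]{BMP23}.
\item[(S2)] If $S$ is classical, then every automorphism of $S$ is the product
of an element of the connected adjoint group and a graph automorphism
\cite{Steinberg61}.
\item[(S3)] If $S$ is not classical, then it has a standard maximal subalgebra
$S_{(0)}$, of codimension $m$, say. For Cartan type, $\dim S\ge p^m-2$, and
$S_{(0)}$ is the unique proper subalgebra of maximal dimension. For a Melikian
algebra, $m=5$ and $\dim S\ge125$, the pair $(S,S_{(0)})$ is defined over
$\F_5$, and $S_{(0)}$ is invariant under all automorphisms. See
\cite[Section~3]{PS06} and \cite[Chapter~4]{Strade04}.
\end{enumerate}

\begin{lem}\label{lem:simple}
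Let $S$ be a finite-dimensional simple Lie algebra over $\F$ with a Frobenius
map $\varphi$. Then $S$ has a $\varphi$-invariant solvable subalgebra of
dimension at least $(\dim S)/3$.
\end{lem}

\begin{proof}
Suppose that $S$ is classical. Its standard Borel subalgebra $B$ is solvable
of dimension at least $(\dim S)/2$. By (S2) we can write $\varphi=g\varphi_1$,
where $g$ lies in the adjoint group and $\varphi_1$ is the product of a graph
automorphism and the Frobenius map of the split form. Then $\varphi_1(B)=B$.
By Lang's theorem, $g=u\varphi_1u^{-1}\varphi_1^{-1}$ for some $u$ in the
adjoint group. Thus $\varphi=u\varphi_1u^{-1}$ preserves $u(B)$.

Otherwise $\varphi$ preserves $S_{(0)}$ by (S3). Define
$S_{(i+1)}=\{x\in S_{(i)}:[x,S]\subseteq S_{(i)}\}$ for $i\ge0$. This chain
stabilizes at a proper ideal of $S$, hence at $0$, and
$[S_{(i)},S_{(j)}]\subseteq S_{(i+j)}$. So $S_{(1)}$ is nilpotent and
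$\varphi$-invariant. It is the kernel of the action of $S_{(0)}$ on
$S/S_{(0)}$, and hence has codimension at most $m+m^2\le\frac23\dim S$ in $S$.
\end{proof}

A Lie algebra is \emph{semisimple} if it has no nonzero solvable ideal, and
its \emph{socle} is the sum of its minimal ideals. Put
$O(m)=\F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. Block's theorem \cite{Block69}
states that the socle of a finite-dimensional semisimple Lie algebra over $\F$
has the form $\bigoplus_iS_i\otimes O(m_i)$, with $S_i$ simple and $m_i\ge0$,
and that the action on the socle embeds the algebra into
\begin{equation}\label{eq:block}
 \bigoplus_i\bigl(\Der(S_i)\otimes O(m_i)\ \oplus\ 1\otimes\Der(O(m_i))\bigr).
\end{equation}

\begin{lem}\label{lem:semisimple}
Every finite-dimensional semisimple Lie algebra $L$ over $\F_p$ satisfies
$\dim L\le6s(L)$.
\end{lem}

\begin{proof}
Put $s=s(L)$ and $\overline L=L\otimes\F$, and let $\varphi$ be the Frobenius
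map with fixed points $L$. Every $\varphi$-invariant subspace of $\overline L$
is spanned by its intersection with $L$. Applied to the solvable radical, this
shows that $\overline L$ is semisimple. By Lemma~\ref{lem:sections}(a), it
also shows that every $\varphi$-invariant solvable section of $\overline L$
has dimension at most $s$.

Let $I=\bigoplus_iS_i\otimes O(m_i)$ be the socle of $\overline L$, and let
$\mathfrak m_i$ be the maximal ideal of $O(m_i)$. The solvable radical of $I$
is the nilpotent algebra $R=\bigoplus_iS_i\otimes\mathfrak m_i$. Consider the
$\varphi$-invariant subalgebras
\begin{align*}
 L_1&=\{x\in\overline L:[x,R]\subseteq R\},\\
 L_2&=\{x\in\overline L:[x,I]\subseteq R\},\\
 L_3&=\{x\in L_2:[x,R]\subseteq[R,R]\}.
\end{align*}
We bound the factors of the chain
$\overline L\supseteq L_1\supseteq I+L_2\supseteq L_2\supseteq L_3\supseteq0$.

Write the components of $x\in\overline L$ in \eqref{eq:block} as
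$\Delta_i+1\otimes\partial_i$. If
$\partial_i(\mathfrak m_i)\subseteq\mathfrak m_i$ for all $i$, then
$x\in L_1$. Hence $\dim\overline L/L_1\le\sum_im_i$. If $x\in L_2$, then
applying $x$ to $S_i\otimes1$ shows that
$\Delta_i\in\Der(S_i)\otimes\mathfrak m_i$, and it follows that $\partial_i$
preserves $\mathfrak m_i$. Such an $x$ lies in $L_3$ as soon as each
$\partial_i$ acts trivially on $\mathfrak m_i/\mathfrak m_i^2$. Therefore
\[
 \dim\overline L/L_1+\dim L_2/L_3
 \le\sum_i(m_i+m_i^2)\le\sum_i(p^{m_i}-1)\le\dim R\le s.
\]

The algebra $L_3$ acts faithfully on $I$. It maps $I$ into $R$, and it maps
each term of the lower central series of $R$ into the next one. So it is
nilpotent and $\dim L_3\le s$.

The quotient $L_1/L_2$ embeds into $\Der(I/R)=\bigoplus_i\Der(S_i)$, with
$(I+L_2)/L_2\cong I/R$ corresponding to the inner derivations. By (S1),
$L_1/(I+L_2)$ is solvable, so it has dimension at most $s$.

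Finally, $\varphi$ permutes the simple summands $S_i$ of $I/R$. For an orbit
of length $e$, apply Lemma~\ref{lem:simple} to one of its members and to
$\varphi^e$, and take the sum of the $e$ translates of the resulting
subalgebra. Summing over all orbits gives a $\varphi$-invariant solvable
subalgebra of dimension at least $(\dim I/R)/3$. Hence $\dim I/R\le3s$, and
the four bounds add up to $6s$.
\end{proof}

\lieoptimal*
\begin{proof}
Keep the notation $L_p$ and $a_p$ from \eqref{eq:primary}, and let $R_p$ be
the largest solvable ideal of $L_p$. It contains the nilpotent ideal $pL_p$,
so $L_p/R_p$ is a semisimple Lie algebra over $\F_p$. Its solvable subalgebras
have solvable preimages in $L_p$. By Lemma~\ref{lem:solvable-order}(c), both
$\log_p|R_p|$ and $s(L_p/R_p)$ are at most $23a_p^2$.
Lemma~\ref{lem:semisimple} now gives $\log_p|L_p|\le161a_p^2$. Since only
primes $p\ge5$ occur, \eqref{eq:primary} yields
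\[
 \log|L|\le161\sum_pa_p^2\log p
 \le\frac{161}{\log5}\Bigl(\sum_pa_p\log p\Bigr)^2
 \le70\log^2(k+1).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

We check that Theorem~\ref{thm:optimal} has the right shape and that
Theorem~\ref{thm:lie} does not extend to infinite Lie rings. Then we prove
Theorem~\ref{thm:retract}.

\subsection{Lie rings of class two}\label{subsec:class-two}

The following argument is that of \cite{AGK26}, with $\F_p$ in place of
$\F_2$. The random alternating map goes back to Ol'shanskii \cite{Ol78}.

\begin{prop}\label{prop:lower}
For each fixed prime $p$ there are finite Lie algebras $L_t$ over $\F_p$ with
$\omega(\Gamma(L_t))<p^{2t}$ and $\chi(\Gamma(L_t))\ge p^{(1/2-o(1))t^2}$ as
$t\to\infty$.
\end{prop}

\begin{proof}
Let $n=\binom t2$, and choose an alternating bilinear map
$B=(B_1,\dots,B_t):\F_p^n\times\F_p^n\to\F_p^t$ uniformly at random. The
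expected number of linearly independent $(t+1)$-tuples on whose span $B$
vanishes is at most $p^{n(t+1)-t\binom{t+1}2}<1$. Fix a map without such
tuples, and give $L_t=\F_p^n\oplus\F_p^t$ the bracket
$[(u,a),(v,b)]=(0,B(u,v))$. Its abelian subalgebras have dimension at most
$2t$.

The first coordinates of an independent set of $\Gamma(L_t)$ are distinct, and
any two of them satisfy $B(u,v)\ne0$. For such a coordinate $u$, the
polynomial $\prod_i(1-B_i(u,x)^{p-1})$ equals $1$ at $x=u$ and vanishes at the
other coordinates. These polynomials are therefore linearly independent, and
they have degree at most $t(p-1)$. So an independent set has at most
$(n+1)^{t(p-1)}=p^{o(t^2)}$ elements, while there are $p^{n+t}-1$ vertices.
\end{proof}

\subsection{Infinite Lie rings}\label{subsec:infinite}

Let $G$ be a finite triangle-free graph. Let $L_G$ be the Lie algebra over
$\F_2$ with generators $x_v$ for $v\in V(G)$ and relations $[x_u,x_v]=0$ for
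$uv\in E(G)$. By Fr\"oberg's theorem \cite{Froberg75}, the trivial module of
its enveloping algebra has a free resolution whose $i$th term has a basis
indexed by the $i$-cliques of $G$. Thus $L_G$ has cohomological dimension at
most $2$. By the Poincar\'e--Birkhoff--Witt theorem the same holds for its
subalgebras, so its abelian subalgebras have dimension at most $2$. Hence
$\omega(\Gamma(L_G))\le3$, whereas $\chi(\Gamma(L_G))\ge\chi(G)$ can be
arbitrarily large.

\subsection{Retracts in finite nonassociative rings}\label{subsec:retract}

As in \cite{AGK26}, we take a random multiplication in which the edges of $G$
are forced to give zero products. The new point is that over a large field, up
to scalars, all further zero products only add trees to the forced part of the
graph.

Let $G$ have vertex set $[m]$ with $m\ge2$, put $n=12(m+4)$, and let $q$ be a
large odd prime. Implied constants in this subsection depend only on $m$. Let
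$A=\F_q^n$ have basis $e_1,\dots,e_n$, and write $x\cdot y$ for the product in
the symmetric square $S^2A$. Put
\[
 V=\Span\{e_1,\dots,e_m\}\qquad\text{and}\qquad
 F=\Span\{e_u\cdot e_v:uv\in E(G)\}\le S^2V.
\]
If $x,y\ne0$ and $x\cdot y\in F$, then $x,y\in V$, as one sees from the degree
in the variables $e_{m+1},\dots,e_n$. The coefficients of $e_u\cdot e_u$ then
show that $x$ and $y$ have disjoint supports. The remaining coefficients show
that
\begin{equation}\label{eq:supports}
 uv\in E(G)\quad\text{for all }u\in\operatorname{supp}x
 \text{ and }v\in\operatorname{supp}y.
\end{equation}

A \emph{point} is a nonzero vector of $A$ taken up to scalars. A sequence of
points $(x_0,\dots,x_\ell)$ of length $1\le\ell\le n$ is \emph{admissible} if
none of the products $x_{i-1}\cdot x_i$ lies in $F$, and if $x_i\notin V$ and
$x_{i-1}\ne x_{i+1}$ for all $0<i<\ell$. It is \emph{free} if its $\ell$
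products are linearly independent modulo $F$.

\begin{lem}\label{lem:nonfree}
There are $O(q^{n(\ell-1)-1})$ admissible sequences of length $\ell$ that are
not free.
\end{lem}

\begin{proof}
Each sequence of points is represented by $(q-1)^{\ell+1}$ sequences of
vectors. It therefore suffices to bound the number of the latter by
$O(q^{n(\ell-1)+\ell})$.

Take a nontrivial relation $\sum_ic_i\,x_{i-1}\cdot x_i\in F$, and consider
the quadratic form $Q=\sum_ic_iX_{i-1}X_i$ in indeterminates
$X_0,\dots,X_\ell$. Let $E$ be the space spanned by the $r$ indeterminates
that occur in $Q$. Define $\ev:E\to A$ by $X_i\mapsto x_i$, and put
$K=\ev^{-1}(V)$ and $d=\dim K$. The form $Q$ maps to zero in $S^2(A/V)$, and
$E/K$ embeds into $A/V$. Hence
\[
 Q=Z_1Z_1'+\dots+Z_dZ_d',
\]
where $Z_1,\dots,Z_d$ is a basis of $K$ and $Z_j'\in E$. In particular, $Q$
has rank at most $2d$. The monomials of $Q$ are the edges of a disjoint union
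of paths, and a path on $t\ge2$ vertices contributes
$2\lfloor t/2\rfloor\ge2t/3$ to the rank. Therefore $r\le3d$.

The rank cannot be $2$. In that case the relation would say that
$x_{i-1}\cdot x_i\in F$, or that $x_i\cdot(c_ix_{i-1}+c_{i+1}x_{i+1})\in F$
with $0<i<\ell$, and admissibility excludes both. So the rank is at least $4$,
and $d\ge2$.

Suppose that $d=2$. Then $Q$ has rank $4$, so $Z_1,Z_2,Z_1',Z_2'$ are linearly
independent. Thus $\ev(Z_1')$ and $\ev(Z_2')$ are linearly independent modulo
$V$. Since $\ev(Z_1),\ev(Z_2)\in V$ and
$\ev(Z_1)\cdot\ev(Z_1')+\ev(Z_2)\cdot\ev(Z_2')\in S^2V$, we get $\ev(K)=0$.
There are $O(q^{\ell-1})$ choices for $Q$ up to a scalar. Given $Q$, the plane
$K$ corresponds to a line on a smooth quadric surface, which leaves at most
$2(q+1)$ choices. Given $K$, there are $q^{n(\ell-1)}$ sequences of vectors
with $\ev(K)=0$. This case contributes $O(q^{n(\ell-1)+\ell})$ sequences.

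Suppose now that $d\ge3$. For given $r$ and $d$ there are $O(q^{d(r-d)})$
choices for $E$ and $K$. Each allows at most $q^{n(\ell+1)-d(n-m)}$ sequences
with $\ev(K)\subseteq V$. So it is enough to check that
\[
 d\bigl(n-m-(r-d)\bigr)\ge2n.
\]
If $d\le7$, then $r-d\le2d\le14$, and $3(n-m-14)\ge2n$. If $d\ge8$, then
$r-d\le2r/3\le2(n+1)/3$, and $n-m-2(n+1)/3\ge n/4$.
\end{proof}

\finiteretract*
\begin{proof}
If $G$ has no vertices, take a finite field. Otherwise choose a linear map
$T:S^2A/F\to A$ uniformly at random, and define a commutative multiplication
on $A$ by $xy=T(x\cdot y+F)$. Call an admissible sequence \emph{present} if
$x_{i-1}x_i=0$ for all $i$. A free sequence of length $\ell$ is present with
probability $q^{-n\ell}$.

If some present sequence is not free, take a shortest one. It has length
$\ell\ge2$, and its initial segment of length $\ell-1$ is present and free. By
Lemma~\ref{lem:nonfree}, this event has probability $O(1/q)$. Moreover, the
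expected number of present free sequences is
\begin{enumerate}
\item[(i)] $O(q^{(n-1)(n+1)-n^2})$ for sequences of length $n$;
\item[(ii)] $O(q^{(n-1)\ell-n\ell})$ for sequences of length $\ell$ with
$x_0=x_\ell$;
\item[(iii)] $O(q^{2m+(n-1)(\ell-1)-n\ell})$ for sequences of length $\ell$
with $x_0,x_\ell\in V$;
\item[(iv)] $O(q^{(n-1)-n})$ for sequences of length $1$ with $x_0=e_n$.
\end{enumerate}
All these numbers are $O(1/q)$. For large $q$ we can thus fix $T$ such that no
admissible sequence of any of these four kinds is present.

Let $H$ be the graph on all points in which $x$ and $y$ are adjacent when
$xy=0$. By \eqref{eq:supports} we have $x\cdot x\notin F$ for every point $x$,
so $H$ has no loops by (ii). By (iii), adjacent points $x,y\in V$ satisfy
$x\cdot y\in F$. Hence $e_1,\dots,e_m$ induce a copy of $G$. By
\eqref{eq:supports}, sending each point of $V$ to the least element of its
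support is a homomorphism onto this copy that fixes it pointwise.

By (i) and (ii), the points outside $V$ induce a forest in $H$. By (i) and
(iii), each of its trees is joined to the points of $V$ by at most one edge.
As $G$ has no isolated vertices, the homomorphism extends along each tree, one
vertex at a time, to a retraction $H\to G$. Since $H$ has no loops, passing
from vectors to points is a homomorphism $\Gamma(A)\to H$. The vectors
$e_1,\dots,e_m$ are zero-divisors, so the composite is a retraction of
$\Gamma(A)$ onto $G$.

To obtain an identity element we use Kaplansky's trick \cite{Kaplansky53}. By
(iv), the linear map $\lambda:x\mapsto e_nx$ is bijective. Let $R$ be the
vector space $A$ with the commutative multiplication
\[
 x*y=\lambda^{-1}(x)\,\lambda^{-1}(y).
\]
Then $\lambda(e_n)*y=e_n\lambda^{-1}(y)=y$ for all $y$, so $R$ is unital.
Finally, $\lambda$ is an isomorphism from $\Gamma(A)$ to $\Gamma(R)$.
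\end{proof}

\end{document}
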